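\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}[1]{\mathit{#1}}

\title{Fully dynamic LCE queries in compressed space and optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maintain a text of length at most $N$, whose LZ77 factorization has at most $z$ factors, under insertions, deletions and Longest Common Extension (LCE) queries.
For every constant $\epsilon>0$, our data structure takes $O(z\log^{1+\epsilon}N)$ words and supports queries and single-character edits in $O(\log N/\log\log N)$ time.
Copying or deleting a substring of any length, and inserting $\log N$ new characters, take $O(\log^{1+\epsilon}N)$ time.
The bounds hold in expectation and the answers are always correct.
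Earlier dynamic LCE data structures spend at least logarithmic time on an insertion or deletion, even without compression.
The time for queries and edits is optimal, and at this query time copying needs $\log^{1+\Omega(1)}N$ time.
\end{abstract}

\section{Introduction}

Given two positions of a text $T$, a \emph{Longest Common Extension (LCE)} query returns the length of the longest common prefix of the two suffixes that start there.
We study this query when $T$ is kept in compressed form and is subject to edits.

The usual tool is a locally consistent parsing, introduced for dynamic strings by Mehlhorn et al.~\cite{MSU} and refined by Alstrup et al.~\cite{ABR}.
Gawrychowski et al.~\cite{GKKLS} reached $O(\log N)$ time per operation with high probability, and proved this optimal when strings can be split and concatenated.
Nishimoto et al.~\cite{NIIBT} gave the first fully dynamic LCE data structure in compressed space.
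It is deterministic, takes $O(z\log N\log^*N)$ words, and answers a query with result $\ell$ in $O(\log N+\log\ell\log^*N)$ time.
It inserts or deletes $y$ characters in $O((y+\log N\log^*N)f)$ time, where $f$ is the cost of dynamic predecessor search.

Later work reduced the space.
For static texts, $O(\log N)$ query time is possible in $O(z\log(N/z))$ words~\cite{I}, and in space that is optimal in terms of the substring complexity $\delta\le z$~\cite{KK23}.
Nishimoto and Tabei~\cite{NT} maintain a grammar of that optimal expected size, together with a self-index, in $O(\log^3N)$ expected amortized time per character edit.
Persistent variants are studied in~\cite{KAI}.
Sublogarithmic queries are known for static compressed texts: Kempa and Kociumaka~\cite{KK26} obtain $O(\log N/\log\log N)$ time in $O(\delta\log^{4+\epsilon}N)$ words, and show that this time is optimal in $\delta\log^{O(1)}N$ space.
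See~\cite{DK} for the trade-off for random access.

The lower bound of~\cite{GKKLS} relies on moving long substrings, so it says nothing about a text that is edited one character at a time.
We determine the complexity of this case.
In the following theorems, $N$ and $z$ are given upper bounds on the length of $T$ and on the size of its LZ77 factorization, and $B$ is a parameter with $(\log\log N)^9\le B\le\log N$.
The abstract is the case $B=\log^\epsilon N$.
All answers are correct.
The time bounds are expectations for each single operation, for any sequence of operations that does not depend on the random bits.

\begin{theorem}[LCE queries]\label{thm:lce}
The text $T$ can be represented in $O(B\min(z\log N,N))$ expected words so that an LCE query takes $O(\log_BN)$ expected time.
\end{theorem}

\begin{theorem}[Updates]\label{thm:upd}
This representation supports the insertion or deletion of one character in $O(\log_BN)$ expected time.
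It supports the insertion of a given string of length $y$ in $O(B(y+\log N))$ expected time.
Inserting a copy of any substring of $T$, and deleting any substring, take $O(B\log N)$ expected time.
The space bound holds after every operation.
\end{theorem}

\begin{theorem}[Construction]\label{thm:con}
The representation can be built in expected time $O(BN)$ from $T$, $O(Bz\log N)$ from the LZ77 factorization of $T$, and $O(Bn\log N)$ from a straight-line program of size $n$ for $T$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lb}
Consider a Las Vegas data structure for LCE queries on binary texts, with cells of $\Theta(\log N)$ bits and expected query time $t_q$.
If it inserts a character in expected time $t_u$, then $t_q\log(t_u\log N)=\Omega(\log N)$.
If it inserts a copy of a substring in expected time $t_u$, then $t_q\log(2+t_u/t_q)=\Omega(\log N)$.
\end{theorem}

We make some remarks on these results.
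\begin{itemize}
\item Dynamic LCE under character insertions and deletions has complexity $\Theta(\log N/\log\log N)$ per operation.
To our knowledge, no $o(\log N)$ bound was known, even with unrestricted space and a probability of error.
\item Query time $O(\log_BN)$ forces copying to take $B^{\Omega(1)}\log_BN$ time.
So the cost of copying is optimal up to the exponent of $B$, over the whole range of $B$.
\item We do not improve~\cite{NIIBT} in every respect.
Our structure is randomized, its space bound and its substring operations carry the factor $B$, and it is told $z$.
Section~\ref{sec:collect} removes the last assumption at a polylogarithmic cost in space.
We leave open whether the optimal time can be reached deterministically.
\end{itemize}

We use a parsing that shrinks the text by a factor $\tau=B^{\Theta(1)}$ per level, and we spend constant expected time per level.
Prefix fingerprints cannot be maintained at this speed by treating them as word-sized partial sums~\cite{PD}.
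Instead, we name each short string by its first occurrence.
An edit then has one critical level.
Below that level, the edit produces strings that have been seen before, and we look them up.
Above it, the edit produces symbols that have never been seen.
All strings containing such a symbol are new, so they can be named implicitly and all at once.
We show that only $O(\tau)$ levels need explicit work.

\section{Preliminaries}

\subsection{Strings}

We write $S[i..j)$ for $S[i]\cdots S[j-1]$.
As in~\cite{NIIBT}, LZ77 is taken without self-references: each factor is a new character, or the longest prefix of the remaining text that occurs in the preceding factors.
A string with periods $\pi,\pi'$ and length at least $\pi+\pi'$ has period $\gcd(\pi,\pi')$~\cite{FW}.
Hence two strings with periods at most $\tau$ that agree on $2\tau$ symbols agree as far as both extend.

\subsection{Model and tools}

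We use a word RAM with multiplication, division and random words.
The word size is $w\ge\log N$, and a character fits in a word.
We need three known tools, all of linear size:
\begin{itemize}
\item hash tables with $O(1)$ expected time per operation~\cite{DM};
\item sets of $w^{O(1)}$ integers with insertion, deletion and rank in $O(1)$ worst-case time~\cite{PT};
\item rooted trees with leaf insertion and level-ancestor queries in $O(1)$ worst-case time~\cite{AH}.
\end{itemize}
The next lemma is standard word parallelism in the style of~\cite{FWi}. It spares us lookup tables.

\begin{lemma}\label{lem:packed}
A threshold circuit of constant depth and size $s\le w^{1/4}$ can be evaluated in $O(1)$ time, using $O(1)$ words precomputed in $s^{O(1)}$ time.
\end{lemma}
\begin{proof}
We evaluate one layer at a time.
A multiplication and a mask spread the input bits and their complements $\Theta(s)$ positions apart.
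Another multiplication makes a copy for each gate, and a mask keeps the inputs of that gate.
A third multiplication sums them, and one addition compares all sums with their thresholds.
A last multiplication gathers the result bits.
All numbers have $O(s^3)$ bits.
\end{proof}

Assume that $N$ is large.
For a small constant $\epsilon_0>0$, put
\[
\tau=\lfloor\min(B^{1/4},\log^{\epsilon_0}N)\rfloor,\qquad R=4\tau,\qquad L=5R,\qquad H=\lceil2\log_\tau(2N)\rceil .
\]
Then $\tau\ge(\log\log N)^2$, $H=O(\log_BN)$ and $\tau^4\le H$.
We call an array of $\tau^{O(1)}$ bits \emph{packed}.
On packed arrays we only move fields, compare fields, find the first or last field with a given property, and compute prefix sums.
These operations have threshold circuits of constant depth and size $\tau^{O(1)}$, so they take $O(1)$ time.

\section{The encoding}\label{sec:enc}

We append a unique character $\$$ to $T$ and define strings $T_0,\dots,T_H$.
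Each is infinite in both directions.
It consists of a finite nonempty interval of \emph{proper} symbols, surrounded by a padding symbol $\#$.
We write $|T_i|$ for the number of proper symbols.
The proper part of $T_0$ is $T\$$.

We obtain $T_{i+1}$ from $T_i$ by a variant of the randomized synchronizing sets of Kempa and Kociumaka~\cite{KK19}.
The \emph{frame} of a position $q$ is $T_i[q-2\tau..q+2\tau)$.
We call $q$ \emph{periodic} if its frame has a period of at most $\tau$.
Each distinct frame has a random $\tau$-bit \emph{priority}.
A position $q$ is a \emph{mark} if
\begin{itemize}
\item[(a)] $q$ is periodic, and $q-1$ or $q+1$ is not; or
\item[(b)] none of $q,\dots,q+\tau$ is periodic, and their least priority is attained at $q$ or at $q+\tau$.
\end{itemize}
This depends only on the \emph{window} $T_i[q-R..q+R)$.
The first and the last mark lie in the padding, within distance $2\tau+1$ of the proper part.

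Two consecutive marks $p<p'$ form a \emph{cell}, with \emph{block} $T_i[p..p')$ and \emph{body} $T_i[p-R..p'+R)$.
The proper positions of $T_{i+1}$ are the cells in order, and the symbol of a cell is its body.
A cell is the \emph{parent} of the positions in its block.
The \emph{weight} of a character is $1$, that of $\#$ is $0$, and that of a cell is the total weight of its block.

\begin{lemma}\label{lem:blocks}
Any $\tau$ consecutive positions contain at most two marks of type (a).
A block $T_i[p..p')$ is either \emph{short}, meaning $p'-p\le2\tau+1$, or \emph{long}.
In a long block, $p$ is periodic and the block has the smallest period of the frame of $p$.
\end{lemma}
\begin{proof}
If two periodic positions are at most $2\tau$ apart, their frames overlap in at least $2\tau$ symbols.
So the frames have the same smallest period, and so does their union.
Hence maximal intervals of periodic positions are more than $2\tau$ apart, and each has a single period.
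This gives the first claim.

Suppose that none of $q,\dots,q+2\tau$ is periodic, and let $u$ attain their least priority.
Then $u$ is a mark if $u\le q+\tau$, and $u-\tau$ is a mark otherwise.
So if $p'-p>2\tau+1$, some position strictly between $p$ and $p'$ is periodic.
Its maximal periodic interval has marks at its ends and none inside, so that interval is $[p..p']$.
\end{proof}

Thus a symbol is determined by the triple (window of $p$, $p'-p$, window of $p'$), and we store it in this form.

A frame receives its priority when it first appears.
It keeps the priority until a \emph{collection} (Section~\ref{sec:collect}) at which it does not occur in the current $T_i$.
The times of the collections will be independent of the priorities.
The history of $T_i$ therefore depends only on the priorities of levels below $i$.
Conditioned on those, the distinct frames of $T_i$ have independent uniform priorities.
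In particular, the distribution of $(T_0,\dots,T_H)$ depends only on $T$.

\begin{lemma}\label{lem:dens}
Consider an interval of $k$ positions of $T_i$ that depends only on the priorities below level $i$, and condition on these.
The expected number of marks in the interval is $O(1+k/\tau)$.
If $k\le9\tau$, it contains at least $\tau$ marks with probability $2^{-\Omega(\tau)}$.
\end{lemma}
\begin{proof}
Non-periodic positions at distance at most $\tau$ have distinct frames.
So a position is a mark of type (b) with probability at most $2/(\tau+1)+(\tau+1)^22^{-\tau}=O(1/\tau)$.
With Lemma~\ref{lem:blocks}, this gives the expectation.

For the tail, cut the interval into nine groups of at most $\tau$ positions.
Let $q$ be a mark of type (b).
Either $q$ is a suffix minimum among the non-periodic positions of its group, or $q+\tau$ is a prefix minimum among those of the group shifted by $\tau$.
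Ties within a group have probability $2^{-\Omega(\tau)}$.
Without ties the order is uniformly random, and the number $X$ of suffix (or prefix) minima satisfies $\E\,2^X\le\prod_{j\le\tau}(1+1/j)=\tau+1$.
So all $18$ counts are below $\tau/20$, except with probability $2^{-\Omega(\tau)}$.
There are at most $18$ marks of type (a).
\end{proof}

\begin{lemma}\label{lem:zones}
Let $k_0$ be fixed.
Suppose that $k_{i+1}$ is at most one plus the number of marks in an interval of at most $k_i+2R$ positions of $T_i$, where $k_i$ and the interval depend only on the priorities below level $i$.
Then $k_i\le k_0+i(2R+1)$ and $\E\,k_i=O(1+k_0\tau^{-i/2})$.
If $k_0\le2$, then $\max_ik_i>\tau$ with probability $\log^{-\omega(1)}N$.
\end{lemma}
\begin{proof}
The first bound is immediate.
Lemma~\ref{lem:dens} gives $\E\,k_{i+1}\le O(1)+O(1/\tau)\E\,k_i$.
It also bounds the last probability by $H2^{-\Omega(\tau)}$, and $\tau\ge(\log\log N)^2$.
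\end{proof}

Take a nonempty interval of proper positions of $T_0$ as the \emph{zone} on level $0$.
The zone on level $i+1$ consists of the cells whose bodies meet the zone on level $i$.
Zones are intervals, and their sizes satisfy the hypothesis of Lemma~\ref{lem:zones}.
Taking the whole text as the zone gives $\E|T_i|=O(1+N\tau^{-i/2})$, and in particular $\E|T_H|=O(1)$.

The cells to the left of the zone on level $i+1$ are exactly those whose bodies lie to the left of the zone on level $i$.
They are determined by that part of $T_i$ alone.
The same holds on the right, and induction gives the following.

\begin{lemma}\label{lem:splice}
If two texts agree to the left (right) of their zones on level $0$, then they agree to the left (right) of their zones on every level.
\end{lemma}

\section{Naming short strings}\label{sec:store}

For each level $i<H$ we keep a \emph{store}.
It is a growing sequence of strings of length at most $3L$, called \emph{nodes}.
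A string of length at most $L$ is \emph{known} if it occurs in a node, and it is \emph{born} in the first such node.
Its \emph{name} consists of that node, the leftmost offset at which it occurs there, and its length.

Each symbol has a record, found by hashing its character or its triple of two window names and a length.
The record holds the weight of the symbol, its name as a string of length one, and an independent random $\tau$-bit \emph{tag}.

There are two kinds of nodes.
An \emph{explicit} node is any given string.
A \emph{lazy} node arises in the following situation.
\begin{itemize}
\item[($*$)] A string $S=PMQ$ is changed into $S'=PM'Q$, where $M$ and $M'$ start at position $0$, have lengths between $1$ and $\tau$, and differ in weight by at most $1$.
We have $M'=FGF'$, where $G$ is nonempty and consists of distinct symbols that occur in no node.
We are given $M'$ and the names of three known strings: the last $L$ symbols $U$ of $PF$, the first $L$ symbols $V$ of $F'Q$, and $Z=S[-L/2..L/2)$.
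\end{itemize}
The lazy node is $UGV$.

\begin{lemma}\label{lem:store}
An explicit node can be added in $O(\tau^3)$ expected time, and a lazy node in $O(|M|+|M'|)$ expected time.
The following operations on names take $O(1)$ expected time:
\begin{enumerate}
\item read a symbol, or return the name of a substring;
\item for a string of length at most $2\tau+1$, return its weight, or find the symbol that covers a given weight offset;
\item return the period of a periodic frame, or the next mark whose window lies in the string;
\item given $u,v$ with $|uv|\le L$, return the name of $uv$ or report that it is unknown;
\item return the length of the longest common prefix of two strings.
\end{enumerate}
The requests may depend on the priorities, but not on the other random choices.
\end{lemma}

The rest of this section proves the lemma.

\subsection{Access to the symbols of a node}

A \emph{tape} is a string of $O(\tau)$ symbols with three $O(1)$-time queries: read a symbol, return the weight of a prefix, and find the symbol that covers a weight offset.
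The next lemma is a persistent relative of the small partial-sums structures of~\cite{Bille}.

\begin{lemma}\label{lem:tape}
A tape can be built in $O(\tau)$ time.
Replacing a substring $M$ by $M'$, where the weights differ by at most $1$, yields a new tape in $O(|M|+|M'|)$ time and leaves the old tape intact.
This holds as long as the values $|M|+|M'|$ sum to at most $\tau$ along the chain of replacements since the tape was built.
\end{lemma}
\begin{proof}
First ignore persistence.
Let $s_j$ be the weight before the $j$-th symbol.
Each symbol occupies a slot and has a fixed \emph{key}, initially $s_j$.
An inserted symbol gets the key closest to its $s_j$ that keeps the keys nondecreasing.
Each replacement moves every $s_j$ by at most one, so a key always differs from its $s_j$ by at most the number of replacements, which is at most $\tau$.
We store the keys in a rank structure, breaking ties by slot.
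A packed array lists, in string order, each slot, the difference between $s_j$ and the key, and the weight capped at $\tau$.
This supports replacement, reading and prefix weights.

To search for an offset $x$, let $j$ be the number of keys that are at most $x$.
If $s_j\le x<s_{j+1}$, we are done.
Otherwise $s_j$ or $s_{j+1}$ is within $\tau$ of $x$, and the prefix sums of the capped weights locate $x$ from there.

This structure occupies $O(\tau)$ words, and a chain of replacements makes $O(\tau)$ writes.
Keep the initial memory unchanged, and record each write as a new leaf in a tree of versions.
With each write, store the packed list of the addresses written on its path.
To read an address, find its last occurrence in the list and make one level-ancestor query.
\end{proof}

A lazy node is assembled from several older nodes, so one tape does not suffice.
Fix a uniformly random $r\in[0..\tau)$.
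Each node has $O(1)$ \emph{pivots}, which are integer positions, possibly just outside the node.
Every position of the node is within distance $\tau$ of a pivot.
A pivot $c$ has a counter $D$ and a tape.
The tape is aligned with the node, and agrees with it on all positions of the node within distance
\[
\rho=3\tau-((D+r)\bmod\tau)>2\tau
\]
of $c$.
Every substring of length at most $2\tau+1$ then lies in one tape.
This gives reading and operation~2.
An explicit node has pivots spaced $\tau$ apart, with counters $0$ and newly built tapes.

For a lazy node, use the coordinates of ($*$).
The positions below $-5\tau$ keep the pivots that serve them in the node where $U$ was born.
These pivots are below $-4\tau$, so their ranges do not reach $M'$.
The positions above $5\tau$ are treated in the same way with $V$.

For the positions in $[-5\tau..5\tau]$, take the pivots $c\in[-6\tau..6\tau]$ of the node where $Z$ was born.
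Their ranges lie inside $Z$.
Keep each such $c$ at the same coordinate and increase its counter by $\Delta=|M|+|M'|$.
If $\lfloor(D+r)/\tau\rfloor$ changes, build a new tape for $S'[c-3\tau..c+3\tau]$, reading from $U$, $G$ and $V$.
Otherwise $\rho$ has dropped by $\Delta$, and there are two cases.
If $M$ lay inside the old range, replace it by $M'$ in the tape.
If it did not, the new range lies within $P$ or within $Q$, and the old tape still covers it after realignment.
The hypothesis of Lemma~\ref{lem:tape} holds, because the increments between two rebuilds sum to less than $\tau$.

Finally, keep a minimal subset of the pivots that serves all positions, chosen by a fixed rule.
It has size $O(1)$.
Pivots and counters do not depend on $r$.
So a tape is rebuilt with probability at most $\Delta/\tau$, and the expected cost is $O(\Delta)$.

\subsection{Substrings, concatenation and comparison}

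Let $s$ be born in a lazy node $UGV$.
Then $s$ contains a symbol of $G$, since $U$ and $V$ were already known.
Call the first such symbol the \emph{witness} of $s$.
It occurs exactly once in that node and in no earlier node.
So the record of the witness and its offset in $s$ give the name of $s$.

Every node stores a packed \emph{sketch}.
The sketch holds the tags of the symbols, the priority of each frame, and the smallest period of each periodic frame.
For each substring of length at most $L$, it also says whether that substring was born in a lazy node, and if so where its witness is.
The sketch gives operation~3.

The sketch of a new lazy node takes $O(1)$ time.
Entries that do not meet $G$ are copied from the sketches for $U$ and $V$.
A substring that meets $G$ is born in the new node.
A frame that meets $G$ contains a symbol that occurs only once in the node, so it is not periodic.
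These frames are new and distinct, and their priorities are cut from one random word.

A lazy node also stores the names of the longest suffix of $U$ and the longest prefix of $V$ that were born in explicit nodes, if these exist.
An explicit node stores the names of all its substrings of length at most $L$.
For every string born in an explicit node and every way to write it as $uv$, a hash table maps the names of $u$ and $v$ to its name.

\medskip\noindent\textbf{Substring.}
Let $s$ be a substring of $u$.
If $u$ was born in an explicit node, we look $s$ up there.
If $s$ was born in a lazy node, we read its witness.

In the remaining case, extend $s$ inside $u$ one symbol at a time, first to the right and then to the left.
The sketch gives the first step that leads from a string $s'$ born in an explicit node to a string born in a lazy node $\mu=UGV$.
The string $s'$ contains no symbol of $G$, since otherwise it would be born in $\mu$.
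So the added symbol belongs to $G$, and its record identifies $\mu$.
Moreover, $s'$ is a suffix of $U$ or a prefix of $V$.
It therefore lies in one of the two strings whose names $\mu$ stores, and we look $s$ up in the explicit node of that string.

\medskip\noindent\textbf{Concatenation.}
If $uv$ was born in an explicit node, the hash table has it.
If it was born in a lazy node $\mu$, then $u$ or $v$ contains its witness.
That part was also born in $\mu$ and occurs there only once.

So if $u$ was born in a lazy node, we extend its occurrence there by $|v|$ symbols, if there is room.
The extended string contains the witness of $u$, so this occurrence is its name.
We test by a substring operation whether it ends with $v$.
We do the same for $v$.
If all tests fail, $uv$ is unknown.

\medskip\noindent\textbf{Longest common prefix.}
Find the first position at which the tags differ, and compare the names of the two prefixes before it.
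If the names differ, scan the strings in $O(\tau)$ time.
This happens only if the first two mismatching symbols have equal tags, which has probability $2^{-\tau}$.

\medskip\noindent\textbf{Adding an explicit node.}
Process its $O(\tau^2)$ substrings by increasing length, and from left to right for each length.
Name each one from the record of its symbol or by concatenation.
If it is unknown, it is born here, and we add its $O(\tau)$ entries to the hash table.
The sketch follows from the names.
The total time is $O(\tau^3)$.
This completes the proof of Lemma~\ref{lem:store}.

\section{Compressed LCE data structure}\label{sec:lce}

This section proves the query time of Theorem~\ref{thm:lce}.
The data structure consists of the stores and of the proper part of $T_H$, kept in an array.
A \emph{version} is any text held since the last collection.
Between operations we maintain the following.

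\medskip\noindent\textbf{Invariant.}
Every node on level $i$ is a substring of $T_i$ for some version.
For every version and every $i<H$, all substrings of $T_i$ of length $L$ are known.

\medskip
A substring of length at most $\tau$ of a body lies in one of its two windows or inside a long block.
In the latter case it also occurs in the left window, after a shift by a multiple of the period.
So we can name any $O(\tau)$ consecutive symbols of a body by $O(1)$ known pieces.
Likewise, we can compute the weight of any prefix of a body, and find the position of a block that covers a weight offset, in $O(1)$ expected time.
In a long block we first divide by the length or by the weight of one period.

For a text position $x$, the \emph{finger} on level $i$ is the ancestor of $x$ in $T_i$.
A \emph{view of radius $K$} is a list of known pieces that spell the part of $T_i$ within distance $K$ of the finger.

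\begin{lemma}\label{lem:view}
Views of radius $2L$ on all levels can be computed in $O(H)$ expected time, and each has $O(1)$ pieces in expectation.
Views of radius $2LH$ can be computed in $O(|T_H|)+\log^{O(1)}N$ expected time, for every choice of the priorities.
\end{lemma}
\begin{proof}
Scan $T_H$ to find its finger.
Given the view on level $i+1$, search the block of its finger to get the finger on level $i$.
Then walk outwards through the neighbouring cells, cutting their blocks into pieces of length at most $\tau$, until radius $K$ is reached.
Beyond the outermost marks, use padding.
Blocks are nonempty, so the walk stays inside the upper view.
The number of pieces is $O(K/\tau)$ plus the number of marks within distance $K$ of the finger.
Now apply Lemma~\ref{lem:dens}.
\end{proof}

By the invariant, any substring of a view of length at most $L$ can be named by concatenating its pieces.

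\begin{lemma}\label{lem:scan}
Let $a+R$ and $b+R$ be positions of $T_i$ in the blocks of given cells, whose right marks are $p$ and $q$.
Let $e=\min(p-a,q-b)$.
In $O(1)$ expected time we can find the first mismatch between $T_i[a..a+e+R)$ and $T_i[b..b+e+R)$, or report that there is none.
If there is none, then $p-a=q-b$, and $p$ and $q$ have equal windows.
\end{lemma}
\begin{proof}
Both strings lie in the bodies of the given cells.
Compare their first $2R$ symbols.
If these agree, then the first $e$ symbols agree.
Indeed, for $e>2R$ both blocks are long, and they share $R\ge2\tau$ symbols from offset $R$ on.
It remains to compare the last $R$ symbols.

If there is no mismatch, then $a+e$ and $b+e$ have equal windows.
One of them is a mark, so both are.
\end{proof}

\begin{lemma}\label{lem:query}
An LCE query takes $O(H)$ expected time.
\end{lemma}
\begin{proof}
Let $x\ne y$ be the query positions.
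Call two positions of $T_i$ \emph{aligned} if they start at text positions $x+d$ and $y+d$ with $T[x..x+d)=T[y..y+d)$.
Moving an aligned pair past equal symbols keeps it aligned, and we keep track of $d$ by adding weights.
Since $\$$ is unique, such a move never passes the symbol that contains $\$$.
An aligned mismatch on level $0$ gives the answer $d$.

\emph{Going up.}
Compute views for $x$ and $y$, and start with $(a_0,b_0)=(x,y)$.
On level $i<H$, compare the $2R$ symbols that start at $a_i$ and at $b_i$.
If they agree, walk in the views on level $i+1$ to the parents of $a_i+R$ and $b_i+R$, and apply Lemma~\ref{lem:scan}.
If there is still no mismatch, let $a_{i+1}$ and $b_{i+1}$ be the cells that start at $p$ and $q$.
They are aligned and have equal left windows.
On level $H$, compare the symbols directly.
We end with an aligned mismatch on some level.

\emph{Going down.}
Consider an aligned mismatch on level $i+1$.
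Its two cells have equal left windows, because they are $a_{i+1}$ and $b_{i+1}$ or they follow equal symbols.
Apply Lemma~\ref{lem:scan} with $a$ and $b$ at the starts of the two bodies.
The bodies differ, so the lemma finds a mismatch, and it lies beyond the left windows.
This is an aligned mismatch on level $i$ that follows equal symbols.
The step takes $O(1)$ expected time and needs no view.

Let $k_i$ be the distance from the finger to $a_i$.
Then $k_{i+1}$ is one plus the number of marks after the finger and up to $a_i+R$.
So Lemma~\ref{lem:zones} applies, and the same holds for $b_i$.
If all these distances are at most $\tau$, views of radius $2L$ suffice, and the walks take $O(H)$ expected time.
Otherwise we restart with radius $2LH$, which always suffices.
This has probability $\log^{-\omega(1)}N$.
\end{proof}

\section{Updates}\label{sec:upd}

This section proves Theorem~\ref{thm:upd} and the space bound of Theorem~\ref{thm:lce}.

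Every update proceeds bottom-up.
By Lemma~\ref{lem:splice}, the new string on level $i$ is $T'_i=P_iM'_iQ_i$, where $M'_i$ is a zone, and $P_i$ and $Q_i$ come from old versions.
Let $M'_i$ occupy the positions $[0..m'_i)$.

The cells of $M'_{i+1}$ are delimited by the marks strictly between $-R$ and $m'_i+R$, and by the nearest mark on each side of this range, if there is one.
These two outer marks have their windows in $P_i$ and $Q_i$, so we read them from the outermost cells of the old zones.
The inner marks have their windows in $T'_i[-2R..m'_i+2R)$.
Once that string is covered by known strings containing all its windows, Lemma~\ref{lem:store} yields the symbols of $M'_{i+1}$ in $O(1)$ expected time each.
We call this step \emph{lifting}.
At the top, we write a new array for $T'_H$.

\subsection{Substring operations}

A \emph{splice} takes versions $T^1,T^2$, positions $x_1,x_2$ and a string $Y$ of length $y\ge0$.
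It creates the version that consists of the part of $T^1$ before $x_1$, then $Y$, then the part of $T^2$ from $x_2$ on.

\begin{lemma}\label{lem:slow}
A splice takes $O(\tau^3(H+y))$ expected time and preserves the invariant.
\end{lemma}
\begin{proof}
Use the zones of $x_1$ in $T^1$ and of $x_2$ in $T^2$, and let $M'_0=Y\,T^2[x_2]$.
Compute views at $x_1$ and $x_2$, and find the old zones by walking in them.
Radius $2L$ suffices if these zones have size at most $\tau$.
Otherwise use radius $2LH$.

On each level, write out $M'_i$ with $L$ symbols on each side.
Cover this string by explicit nodes of length at most $2L$ that overlap by $L$, and lift.
Every substring of length $L$ that avoids $M'_i$ belongs to an old version, so the invariant holds.
By Lemma~\ref{lem:zones}, $\sum_i\E\,m'_i=O(H+y)$.
\end{proof}

Inserting $Y$ and deleting a substring are one splice each.
To insert a copy of $T[j..j+y)$ at position $x$, first splice the part of $T$ before $x$ with the part from $j$ on.
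Then splice the first $x+y-1$ characters of the result with the part of $T$ from $x$ on.
The intermediate version has length at most $2N$.
The initial version $\$$ is built like a splice in which $P_i$ and $Q_i$ are padding.

\subsection{Single-character edits}

Now $T_i=P_iM_iQ_i$ and $T'_i=P_iM'_iQ_i$.
To insert a character $c$ at $x$, take $M_0=T[x]$ and $M'_0=c\,T[x]$.
To delete $T[x]$, take $M_0=T[x]\,T[x+1]$ and $M'_0=T[x+1]$.
On every level the weights of $M_i$ and $M'_i$ differ by one.

Compute views of radius $2L$ at $x$.
If some $M_i$ or $M'_i$ turns out to be longer than $\tau$, abandon the edit and perform a splice.
The nodes added so far are substrings of the new version, so they do no harm.
This event has probability $\log^{-\omega(1)}N$, and the splice then costs $O(|T_H|+|T'_H|)+\log^{O(1)}N$.
We therefore assume from now on that all zones have size at most $\tau$.

Call a symbol on a level below $H$ \emph{old} if it occurred in a node before the edit, and \emph{new} otherwise.
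By the invariant, an old symbol occurs in an earlier version, so its body consists of old symbols.
Hence the parent of a new symbol is new.
Let $i_0$ be the lowest level with a new symbol, and put $i_0=H$ if there is none.
For $i\ge i_0$, write $M'_i=F_iG_iF'_i$, where $G_i$ runs from the first new symbol to the last one.

Let $X_i=T'_i[-L..m'_i+L)$ and $Z'_i=T'_i[-L/2..L/2)$.
Note that $Z'_i$ contains all windows needed for lifting.
We process the levels $i=0,\dots,H-1$ as follows.
\begin{enumerate}
\item If $M'_i$ has no new symbol, try to name $Z'_i$ by concatenation.
If it is unknown, add $X_i$ as an explicit node.
\item Otherwise test two conditions:
\begin{itemize}
\item[(i)] $G_i$ consists of distinct new symbols;
\item[(ii)] every substring of $T'_i$ of length $L$ that ends in $F_i$ or starts in $F'_i$ is known.
\end{itemize}
For (ii), slide the substring in from $P_i$ or $Q_i$, with one substring operation and one concatenation per step.
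If both conditions hold, we are in situation ($*$), and we add a lazy node.
If not, add $X_i$ as an explicit node.
In both cases the added node contains $Z'_i$.
\item Lift, using $Z'_i$.
\end{enumerate}
Finally, add $X_i$ as an explicit node on each level $i\ge0$ with $i_0-5\le i<i_0$.

For the analysis, define the \emph{reach} of a proper position $\alpha$ of $T'_{i+5}$.
On level $i+5$ it is $\alpha$ itself.
On each lower level, it is the union of the bodies of the cells in the reach one level up.
If the reach one level up contains padding on some side, we also include everything on that side.

The symbol at $\alpha$ determines the string on its reach, since all that lies beyond the outermost marks is padding.
Blocks are nonempty, and a body extends its block by $R$ on both sides.
So the reach on level $i$ extends at least $5R=L$ positions beyond the descendants of $\alpha$ on both sides.
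If the symbol at $\alpha$ is old, the same string occurs in an earlier version, and the invariant gives:
\begin{itemize}
\item[($\dagger$)] all substrings of length $L$ in the reach of an old symbol were known before the edit.
\end{itemize}

\begin{lemma}\label{lem:edit}
The edit preserves the invariant and adds $O(\tau)$ explicit nodes.
\end{lemma}
\begin{proof}
Only the substrings of length $L$ that meet $M'_i$ need attention.
If $i<i_0-5$, such a substring lies in the reach of a position on level $i+5$, and all symbols on that level are old.
By ($\dagger$) it is known.
In particular, step~1 adds no node on these levels.

On every other level, either $X_i$ is added or a lazy node is added.
The lazy node contains the substrings that meet $G_i$, and (ii) covers the rest.
So the invariant is preserved.
It remains to count the levels $i\ge i_0$ on which (i) or (ii) fails.

\emph{Cells whose bodies meet $G_i$ are new and have distinct symbols.}
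A body has length at least $2R>|G_i|$.
If it meets $G_i$, it contains the first or the last symbol of $G_i$, so the cell is new.
Now suppose that two such bodies are equal but start at different positions.
If the later one starts at or before the start of $G_i$, then both contain that start as their first new symbol.
Its offsets in them differ, which is a contradiction.
Otherwise the later body has a new symbol at an offset below $\tau$, and hence so does the earlier one.
Then both contain the end of $G_i$ as their last new symbol, again at different offsets.

\emph{The fringes shrink.}
Every other cell of $M'_{i+1}$ has a body that ends in $F_i$ or starts in $F'_i$.
Different cells have different body ends and different body starts.
Hence $\phi_i=|F_i|+|F'_i|$ is nonincreasing in $i$, and $\phi_{i_0}\le\tau$.

If $\phi_{i+1}=\phi_i$, then every position of $F_i$ is the last position of the body of a cell in $F_{i+1}$, and symmetrically for $F'_i$.
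In that case $G_{i+1}$ consists exactly of the cells whose bodies meet $G_i$, so (i) holds on level $i+1$.

Let $i_0<i<H-5$, and suppose that $\phi_{i-1}=\phi_{i+5}$.
Then (i) holds on level $i$.
Follow a position of $F_i$ upwards through five bodies that end at it.
We arrive at a symbol of $F_{i+5}$, which is old, and whose reach on level $i$ ends exactly at the position we started from.
By ($\dagger$), the substring of length $L$ ending there is known.
The same argument applies to $F'_i$, so (ii) holds.

At most $6\tau$ levels have $\phi_{i-1}>\phi_{i+5}$, and the lemma follows.
\end{proof}

The explicit nodes cost $O(\tau^4)=O(H)$ in total.
All other work on a level is linear in the sizes of the zones and in the number of pieces in the views on that level and the next.
By Lemmas~\ref{lem:zones} and~\ref{lem:view}, an edit takes $O(H)$ expected time.

\subsection{Collecting garbage}\label{sec:collect}

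Let $\Lambda$ be the total number, over all levels, of distinct substrings of length $L$ of the current $T_i$.
Let $W=\min(zH,N)$.

\begin{lemma}\label{lem:size}
$\E\,\Lambda=O(\tau W)$.
\end{lemma}
\begin{proof}
The distribution of the encoding depends only on $T$.
So we may assume that $T$ was built from its LZ77 factors by at most $2z$ splices with $y\le1$.
Each splice creates at most $m'_i+L$ new substrings of length $L$ on level $i$, which is $O(\tau)$ in expectation.
This gives $O(\tau zH)$.
Also $\Lambda\le\sum_i(|T_i|+L+1)$, which has expectation $O(N+\tau H)$.
\end{proof}

A \emph{collection} first lists these $\Lambda$ strings from the top down, removing duplicates by hashing.
Expand each symbol of $T_{i+1}$ to its block, and $\#$ to $\#$.
Then every substring of $T_i$ of length $L$ lies in the expansion of a substring of $T_{i+1}$ of length $L$.
A block longer than $L+2\tau$ can be shortened by multiples of its period, to a length in $(L+\tau,L+2\tau]$, without changing the set of substrings of length $L$.
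So each listed string yields $O(\tau^2)$ strings on the level below, in $O(\tau^3)$ time.

We then build new stores from the bottom up, with one explicit node for each listed string.
Priorities are copied from the old sketches, and the triples of the symbols are rewritten with the new names.
The old stores are discarded.
The invariant now holds with the current text as the only version.
The expected time and space are $O(\tau^3\,\E\Lambda)=O(C)$, where $C=\tau^4W$.

\begin{proof}[Proof of Theorems~\ref{thm:lce} and~\ref{thm:upd}]
Charge $H$ for a single-character edit.
Charge $\tau^3(H+y)$ for any other update, where $y$ is the number of characters given explicitly.
Add the charges to a counter whose initial value is uniformly random in $[0..C)$.
Collect after each update in which the counter reaches or passes a new multiple of $C$.
These times are independent of the priorities, as Section~\ref{sec:enc} requires.

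An update with charge $t$ triggers a collection with probability at most $t/C$.
Its expected time, including the collection, is therefore $O(t)$.
The charges since the last collection sum to less than $C$, and queries add nothing to the stores.
So the expected space after every operation is $O(C)=O(B\min(z\log N,N))$.
Lemma~\ref{lem:query} gives the query time.
\end{proof}

\noindent\textbf{Unknown $z$.}
Without a given bound, the same times hold in the expected amortized sense in $z\log^{O(1)}N$ words, where $z$ is the largest LZ77 size so far.
Keep a guess $\zeta$, and put $C=\zeta\log^cN$ for a large constant $c$.
By the worst-case bound of Lemma~\ref{lem:zones}, the proof of Lemma~\ref{lem:size} shows that $\Lambda=O(\tau H^2\zeta)$ whenever the current LZ77 size is at most $\zeta$.

When a collection is due, run the listing up to this limit.
If it finishes, it gives a straight-line program of size $\zeta\log^{O(1)}N$ for $T$.
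From this we compute the exact LZ77 size in $\zeta\log^{O(1)}N$ time~\cite{NIIBT20}.
In either case we learn whether the size exceeds $\zeta$.
If it does, skip the collection and double $\zeta$.
The decisions depend only on the texts, so they are independent of the priorities.

\section{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Start from the empty text.
A plain text is inserted in one operation.
An LZ77 factorization is appended factor by factor, each factor being a character or a copy of an earlier substring.
A straight-line program of size $n$ yields such a factorization with $O(n)$ factors in $O(n)$ time~\cite{Rytter}.
Every intermediate text is a prefix of $T$, so the bounds $N$ and $z$ hold throughout.
Now apply Theorem~\ref{thm:upd}.
\end{proof}

\section{Lower bounds}

We reduce from maintaining $n$ elements of $\mathbb{Z}_k$ under additions and prefix-sum queries.
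Let $t_u$ and $t_q$ be the expected times of these operations, with cells of $\Theta(\log n)$ bits.
For $k=2$ we have $t_q\log(t_u\log n)=\Omega(\log n)$~\cite{FS,PD}.
For $k=n$ we have $t_q\log(2+t_u/t_q)=\Omega(\log n)$~\cite{PD}.
The hard sequences have $m=n^{O(1)}$ operations.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $K=(m+2)k$.
Start with the prefix of $(0^{k-1}1)^\infty$ of length $(2n+2)K$, so that $N=n^{O(1)}$.
This text is fixed, so its preprocessing is free in the cell-probe model.
To add $\Delta\in[0..k)$ to element $i$, insert any $\Delta$ characters at position $2iK$.
For $k=2$ this is at most one character.
For $k=n$ we copy a prefix of the text.

Let $x=(2j+1)K+1$.
At most $mk$ characters are ever inserted.
So the $k$ characters starting at $x$ are original ones, and they have been shifted by exactly the total $s$ added to the elements $1,\dots,j$.
The LCE of positions $1$ and $x$ is at least $k$ if $s\equiv0\pmod k$, and it is $(s\bmod k)-1$ otherwise.
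One query therefore returns the prefix sum.
\end{proof}

\end{document}
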